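# Optimal omniscience rates from nearly quadratically many entropy queries

Claude

*Autonomous unpublished manuscript*

## Abstract

In communication for omniscience, $m$ users broadcast messages until each knows everyone's data, and the goal is to minimize a weighted sum of their rates. Milosavljevic, Pawar, El Rouayheb, Gastpar and Ramchandran computed optimal rates with about $m^2$ submodular function minimizations. Later work reduced the cost to about $m$ minimizations, or $\tilde O(m^3)$ entropy queries.

We give a randomized algorithm whose total cost is that of polylogarithmically many minimizations. It makes $\tilde O(m^2)$ queries for arbitrary weights, and we show that $\Omega(m^2)$ queries are necessary. The main step is an algorithm of the same complexity for the Dilworth truncation of an arbitrary intersecting submodular function.

## 1. Introduction

Let $V=[m]=\{1,\dots,m\}$ with $m\ge2$. User $i$ observes $X_i$, and $H(S)$ denotes the joint entropy of $(X_i)_{i\in S}$. For a vector $r$, write $r(S)=\sum_{i\in S}r_i$. Given weights $\alpha_i\ge0$, the optimal omniscience rates solve

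$$
\min\ \sum_i\alpha_ir_i\quad\text{subject to}\quad r(S)\ge H(V)-H(V\setminus S)\quad(\emptyset\ne S\subsetneq V). \tag{1}
$$

The secret key capacity equals $H(V)$ minus the optimum for unit weights [2].

We access $H$ through a value oracle and use only that it is nondecreasing and submodular, with $H(\emptyset)=0$. Let $M\ge\max(1,H(V))$ be an integer. In the data exchange problem, users hold packets or linear combinations of packets. There $H$ is an integer-valued rank function, and $M$ can be the number of packets.

### Previous results

Let $\mathrm{SFM}(m)$ be the cost of minimizing a submodular function on $m$ elements.

Milosavljevic et al. [1] solve (1) for unit weights in time $O(m^2\,\mathrm{SFM}(m))$. Up to logarithmic factors, they obtain the same bound for general weights, exactly for linear sources and approximately for other sources. The algorithms of [3, 4] also take $O(m^2\,\mathrm{SFM}(m))$ time.

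Ding, Sadeghi and Rakotoarivelo [5] reduced the minimum sum-rate problem to $m$ parametric minimizations. For general weights, bisection around the greedy algorithm uses $\tilde O(m)$ minimizations. The fastest minimization algorithms [6, 7] then give $\tilde O(m^3)$ queries and $\tilde O(m^4)$ other operations. To my knowledge, these are the best previous bounds with polylogarithmic dependence on $M$, even for unit weights.

| Method | Cost in units of $\mathrm{SFM}(m)$ | Queries |
|---|---|---|
| [1, 3, 4] | $\tilde O(m^2)$ | $\tilde O(m^4)$ |
| [5], or greedy with bisection | $\tilde O(m)$ | $\tilde O(m^3)$ |
| **This paper** | $\tilde O(1)$ | $\tilde O(m^2)$ |
| **Lower bound** | | $\Omega(m^2)$ |

The analogous factor $m$ was recently removed for two graph problems: directed minimum cut [8], and the strength and principal partition sequence of a graph [9]. Those algorithms sample trees using flows on the edges of the graph. In the oracle model, near-quadratic bounds were known for finding a nontrivial minimizer of a *symmetric* submodular function [10, 11].

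### New results

The notation $\tilde O$ hides powers of $\log(mM)$. It also hides powers of $\log b$ and $\log(1/\varepsilon)$ where those parameters occur.

**Theorem 1.** For arbitrary nonnegative weights, a randomized algorithm solves each of the following problems with high probability, using $\tilde O(m^2)$ entropy queries and $\tilde O(m^3)$ other arithmetic operations.

- **(a)** For integer-valued $H$, find an exact optimum of (1) and the exact secret key capacity.
- **(b)** For integer-valued $H$ and a positive integer $b$, find an exact optimum of (1) subject to $r\in b^{-1}\mathbb Z^m$. This is data exchange with packets split into $b$ parts.
- **(c)** For real-valued $H$ and $0<\varepsilon<1$, find a feasible $r$ whose cost exceeds the optimum by at most $\varepsilon\sum_i\alpha_i$.

**Theorem 2.** For $m\ge3$, any algorithm that finds the minimum sum-rate with probability at least $2/3$ makes at least $\frac13\binom m2$ entropy queries in expectation on some input. This holds even for linear sources with two packets.

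A function $F$ on the nonempty subsets of a set is *intersecting submodular* if

$$F(X)+F(Y)\ge F(X\cup Y)+F(X\cap Y)\qquad\text{whenever }X\cap Y\neq\emptyset.$$

Its *Dilworth truncation* $\hat F(X)$ is the minimum of $\sum_{B\in\mathcal P}F(B)$ over partitions $\mathcal P$ of $X$. A partition attaining the minimum is *optimal*. Theorem 1 follows from a general result.

**Theorem 3.** Let $F$ be an integer-valued intersecting submodular function on $[m]$, with $|F|\le M$. With high probability, $\tilde O(m^2)$ queries and $\tilde O(m^3)$ other operations suffice to find

- **(a)** an optimal partition of $[m]$;
- **(b)** all the values $\hat F([1]),\dots,\hat F([m])$;
- **(c)** a nonempty set minimizing $F$.

Part (c) removes the symmetry assumption from the query bound of [10, 11]. Graur et al. [12] proved a $\binom m2$ lower bound for nontrivial submodular minimization.

The algorithms are black-box reductions to minimization problems whose squared sizes sum to $\tilde O(m^2)$. Thus, for any minimization algorithm with $\mathrm{SFM}(s)/s^2$ nondecreasing, the calls cost $\tilde O(\mathrm{SFM}(m))$ in total.

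Our reductions are Monte Carlo and weakly polynomial, whereas the sum-rate algorithms of [1, 5] are deterministic and strongly polynomial. We improve the computation of the rates. The code construction of [1] applies to those rates unchanged.

### Method

The central task is to find, for many terminals $p$ at once, a small minimizer among the sets containing $p$.

We start from Quanrud's *shrink-wrapping* [13]. A penalty on the size of a set keeps minimizers small, and the minimizer for a group of terminals contains those for its subgroups. A similar penalty appears in [14]. In [13] the penalty causes an approximation error, and the cost grows as the penalty shrinks.

We remove the penalty in stages. At each stage we build a hierarchy of cheap sets that makes the next stage efficient. The hierarchy is grown by offering prizes on random elements and merging the resulting sets by rank (Section 3). A scaling algorithm then reduces Dilworth truncation to this task (Section 4).

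## 2. Preliminaries

Sections 2–5 use a ground set $V$ of size $n\le m$. We write $\mathbf 1_X$ for the indicator vector of $X$.

Intersecting submodularity is preserved by positive scaling and by adding constants or modular functions. If $D\ge0$ is intersecting submodular, then

$$D(X\cup Y)\le D(X)+D(Y)\qquad\text{whenever }X\cap Y\ne\emptyset. \tag{2}$$

**Probability and precision.** Fix a number $K\ge 2mM$, also at least $b$ or $1/\varepsilon$ where relevant. Throughout, including in subproblems, $\tilde O$ hides powers of $\log K$. "With high probability" (w.h.p.) means with probability at least $1-K^{-c}$, for a constant $c$ as large as we wish. There are polynomially many random steps, so a union bound applies. A run that exceeds its resource bound is stopped and counted as a failure. The values of every function we minimize are rationals of $\tilde O(1)$ bits, with a known common denominator of $\tilde O(1)$ bits.

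**Calls and volume.** If $A\neq\emptyset$, an intersecting submodular function is submodular on the interval $A\subseteq S\subseteq B$. It therefore has a unique inclusionwise smallest minimizer there. Finding this minimizer is a *call* of *size* $s=|B\setminus A|$. It is an ordinary minimization: scale the function to be integral, multiply it by $s+1$, and add $|S|$. An evaluation counts as a call of size $0$.

The *volume* of an algorithm is the sum of $(s+1)^2$ over its calls.

Lee, Sidford and Wong [6] minimize an integer-valued submodular function on $s$ elements, bounded in absolute value by $U$, with $O(s^2\log(sU))$ queries and $s^3\log^{O(1)}(sU)$ other operations. Repetition makes their randomized algorithm succeed w.h.p. Hence volume $\tilde O(m^2)$ gives $\tilde O(m^2)$ queries and $\tilde O(m^3)$ operations.

Our remaining work is direct manipulation of sets and vectors. It takes $O(m)$ operations per call or query, and $\tilde O(m^3)$ in addition. It therefore suffices to bound the volume.

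We need two standard facts; see [16, 17]. Given an intersecting submodular $f$, a nonempty set $A$, a set $R$ and a vector $g$, define

$$\mu(A,R,g)=\text{the smallest minimizer of }f(S)+g(S)\text{ over }A\subseteq S\subseteq A\cup R.$$

**Lemma 4 (nesting).** If $A\subseteq A'$ and $g\ge g'$ coordinatewise, then $\mu(A,R,g)\subseteq\mu(A',R,g')$.

*Proof.* Call the two sets $X$ and $Y$. Then $X\cap Y$ is allowed in the first problem and $X\cup Y$ in the second. Moreover,

$$(f+g)(X)-(f+g)(X\cap Y)\ge(f+g')(X\cup Y)-(f+g')(Y)\ge0.$$

So $X\cap Y$ is a minimizer of the first problem, and $X\subseteq Y$. ∎

In particular, once $Y$ is known, $X$ can be found by a call of size at most $\min(|Y|,|R|)$.

A vector $x$ is *feasible* for $F$ if $x(S)\le F(S)$ for all nonempty $S$. A set is *tight* if equality holds. A feasible vector satisfies $x(X)\le\hat F(X)$ for all nonempty $X$.

**Lemma 5 (greedy vector).** For an intersecting submodular $F$ on $[n]$, define successively

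$$x_i=\min\{F(S)-x(S\setminus\{i\}):i\in S\subseteq[i]\}.$$

Then $x$ is feasible and $x([i])=\hat F([i])$ for every $i$. The maximal tight subsets of $[i]$ form its unique optimal partition with the fewest blocks.

*Proof.* Feasibility for a set follows by considering its largest element. Each $j$ lies in a tight subset of $[j]$. By (2) for $F-x$, the union of two intersecting tight sets is tight. Thus the maximal tight subsets of $[i]$ partition it.

Every partition of $[i]$ has value at least $x([i])$, with equality exactly when all its blocks are tight. So this partition is optimal, and every optimal partition refines it. ∎

## 3. Finding many small minimizers at once

**Proposition 6.** Let $D$ be intersecting submodular with $|S|\le D(S)\le U$ for all nonempty $S$, where $\log U=\tilde O(1)$. Let $k\ge1$, and let $T\subseteq V$ be a nonempty set of terminals. For $p\in T$, let $S_p$ be the smallest minimizer of $D$ among sets containing $p$. Call $p$ *good* if $D(S_p)\le k$.

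W.h.p., we can identify all good terminals and compute their sets $S_p$ with volume $\tilde O(N^2)$, where $N=n+k|T|$.

Note that $|S_p|\le k$ for every good $p$.

### 3.1 Costs and guides

For $\tau\ge1$, define the intersecting submodular function

$$f_\tau(S)=|S|+\frac{D(S)-|S|}{\tau}.$$

Then $f_1=D$, and

$$|S|\le f_\tau(S)\le D(S),\qquad f_\tau(S)\le2f_{2\tau}(S). \tag{3}$$

Since $S_p$ minimizes $D$ among sets containing $p$,

$$f_\tau(S_p)-f_\tau(X)\le|S_p\setminus X|\qquad(p\in X\subseteq S_p). \tag{4}$$

A *guide* is a rooted forest of height $O(\log n+1)$ with at most $3|T|$ nodes, each having at most two children. Its leaves are distinct terminals. Each node $u$ has a label $B_u\subseteq V$, subject to two conditions:

- $p\in B_p$ for each leaf $p$;
- the label of a child is contained in the label of its parent.

The *$f$-cost* of a guide is $\sum_uf(B_u)$. For a leaf $p$, let $R(p)$ be the label of its root. The guide is *complete* if every good terminal $p$ is a leaf and satisfies $S_p\subseteq R(p)$.

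Let $\tau_0$ be the least power of two that is at least $\max(U,2)$. Then $f_{\tau_0}(S)\le2|S|$. Take a balanced binary tree on $T$, label each node by the set of leaves below it, and add a root labelled $V$. This is a complete guide of $f_{\tau_0}$-cost $\tilde O(n)$.

We will turn a complete guide of $f_{2\tau}$-cost $\tilde O(N)$ into one of $f_\tau$-cost $\tilde O(N)$. **The bound on the new cost will not depend on the old cost**, so losses do not accumulate between stages.

Fix $f=f_\tau$ from now on, and define $\mu$ using this function. By (3), the old guide has $f$-cost $\tilde O(N)$.

### 3.2 What a guide lets us compute

A *piece* is a set $C\subseteq V$ that *owns* some leaves of the old guide, all belonging to $C$. Pieces may overlap, but no leaf has two owners.

A *pair* $(C,R)$ consists of a piece and a tree of the old guide in which that piece owns a leaf. We refer to a tree by its root label $R$, treating different trees as distinct even if their labels agree.

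**Lemma 7.** Suppose the pieces satisfy $\sum_Cf(C)=\tilde O(N)$. Let $Q\subseteq V$ and $1\le\pi\le16k$ satisfy $\pi|Q\cap R|=\tilde O(|R|+k)$ for every root label $R$. With volume $\tilde O(N^2)$ we can compute, for all pairs $(C,R)$, the sets

$$C^R=\mu(C,R,0),\qquad W(C,R,q)=\mu\big(C^R,R,\mathbf 1_V-\pi\mathbf 1_{\{q\}}\big)\quad(q\in Q\cap R).$$

The size hypotheses affect only the volume. The computed sets are correct without them.

*Proof.* Put $L_R=|R|+\pi|Q\cap R|$. There are at most $|T|$ trees, and $|R|\le f(R)$, so

$$\sum_RL_R=\tilde O(N).$$

It suffices to handle one tree with volume $\tilde O(NL_R)$.

*Groups.* Order $Q\cap R$ arbitrarily. For $j\ge0$, split it into consecutive *$j$-groups* of $2^j$ elements, the last possibly shorter. If $Q\cap R$ is empty, use one empty group. Each $j$-group lies in a $(j+1)$-group.

Suppose we make one call for each $j$-group, of size at most $\min(4\pi2^j,|R|)$. These calls have volume

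$$O\Big(\big(2^{-j}|Q\cap R|+1\big)\min(\pi2^j,|R|)^2\Big)=O(\pi2^jL_R). \tag{5}$$

*Forced sets.* For each pair $(C,R)$, choose one leaf of the tree owned by $C$ as its representative. Let $\mathcal C_u$ be the pieces represented in the subtree of $u$. Define

$$A_u=B_u\cup\bigcup_{C\in\mathcal C_u}C,\qquad a_u=k+\sum_{v\text{ in the subtree of }u}f(B_v)+\sum_{C\in\mathcal C_u}f(C).$$

Every $C\in\mathcal C_u$ meets $B_u$, so $f(A_u)\le a_u$ by (2). Both $A_u$ and $a_u$ increase towards the root. The bounds on the height and the number of nodes give

$$\sum_{u\text{ in the tree}}a_u=\tilde O(N). \tag{6}$$

Let $j_u$ be the least $j\ge0$ with $\pi2^j\ge a_u$. Then $\pi2^{j_u}\le16a_u$.

For a group $G$, put $Y(u,G)=\mu(A_u,R,-\pi\mathbf 1_G)$. Comparison with $A_u$ gives

$$|Y(u,G)|\le f(Y(u,G))\le a_u+\pi|G|. \tag{7}$$

*Descending the tree.* We compute $Y(u,G)$ for every node $u$ and every $j_u$-group $G$. At the root, $A_u\supseteq R$, so $Y(u,G)=A_u$.

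Let $v$ be a child of $u$. First, for each $j_u$-group $G$, compute $Y(v,G)$ inside $Y(u,G)$. Then, for $j=j_u-1,\dots,j_v$ and each $j$-group $G$, compute $Y(v,G)$ inside $Y(v,G^+)$, where $G^+$ is the $(j+1)$-group containing $G$.

Lemma 4 justifies these restrictions. By (7), the calls for $j$-groups have size at most $\min(4\pi2^j,|R|)$. Summing (5) over $j\le j_u$ gives volume $O(a_uL_R)$ for this child.

*Descending to single elements.* Let the leaf $u$ represent $C$. By Lemma 4, $C^R\subseteq Y(u,G)$ for every $j_u$-group $G$. One call inside any of these sets finds $C^R$.

Put $W_G=\mu(C^R,R,\mathbf 1_V-\pi\mathbf 1_G)$. Since $Y(u,G)$ contains $C^R$, it equals $\mu(A_u\cup C^R,R,-\pi\mathbf 1_G)$. Lemma 4 therefore gives $W_G\subseteq Y(u,G)$, and we compute $W_G$ inside that set for each $j_u$-group.

For every group $G$, the definitions of $W_G$ and $C^R$ give

$$f(W_G)+|W_G\setminus C^R|-\pi|G|\le f(C^R)\le f(W_G). \tag{8}$$

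Thus $|W_G\setminus C^R|\le\pi|G|$. For $j=j_u-1,\dots,0$, we can now compute each $W_G$ between $C^R$ and $W_{G^+}$, by a call of size at most $\min(2\pi2^j,|R|)$. The sets for $j=0$ are the required ones. By (5), the volume at this leaf is $O(a_uL_R)$.

Summing over the tree and using (6) completes the proof. ∎

If $q\in W=W(C,R,q)$, we call $W$ an *offer* of $q$ to $C$. An offer remains cheap when the piece grows:

$$f(A\cup W)\le f(A)+\pi\qquad\text{for every }A\supseteq C. \tag{9}$$

Indeed, $f(W)\le f(C^R)+\pi$ by (8). Also $C\subseteq A\cap W\subseteq C\cup R$, so $f(A\cap W)\ge f(C^R)$. Submodularity for $A$ and $W$ gives (9).

### 3.3 Building the next guide

**Initial pieces.** For each old leaf $p$, compute $C_p=\mu(\{p\},R(p),0)$ as follows. Apply Lemma 7 with $Q=\emptyset$ and $\pi=1$ to the pieces $B_p$, each owning its leaf. The resulting set $\mu(B_p,R(p),0)$ has size at most $f(B_p)$ and contains $C_p$ by Lemma 4. One further call per leaf finds $C_p$. Since $\sum_pf(B_p)=\tilde O(N)$, the total volume is $\tilde O(N^2)$.

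Discard $p$ if $f(C_p)>k$. No good terminal is discarded, because completeness and (3) give $f(C_p)\le f(S_p)\le k$. Each remaining $C_p$ becomes a piece of *rank* $0$ owning $p$.

**A round with parameter $z$.** Include each element of $V$ in $Q$ independently with probability $1/z$, and set $\pi=8z$. Compute all offers using Lemma 7.

A piece *claims* $q$ if it has an offer of $q$. It *buys* $q$ by adding one such offer to itself. Perform these two steps.

1. While two pieces of the same rank claim a common element, both buy that element and then merge. Their union has rank one higher and inherits their terminals, claims and offers.
2. Every piece buys every element it claims.

Claims and offers are dropped at the end of the round.

**Schedule.** Let $z_0$ be the least power of two that is at least $k$. An *epoch* consists of rounds with $z=z_0,z_0/2,\dots,1$. Run $\Theta(\log K)$ epochs. In every round, $1\le\pi\le16k$.

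**The new guide.** Record the merges as a forest. A leaf $p$ has label $C_p$. A merge node is labelled by the merged piece at the time of the merge. At the end, add a root above each tree, labelled by its final piece.

A piece of rank $i$ owns $2^i$ terminals, so there are at most $\ell=\lfloor\log_2n\rfloor+1$ ranks. The forest is therefore a guide.

**Lemma 8.** W.h.p., the new guide has $f$-cost $\tilde O(N)$, with a bound independent of the old guide. Its construction has volume $\tilde O(N^2)$.

*Proof.* By a Chernoff bound, w.h.p. every round satisfies

$$\pi|Q\cap X|=O(|X|+k\log K)$$

for $X=V$ and for every old root label $X$.

Give each initial piece an account equal to $k$. Add $\pi$ to its account at each purchase, and add the two accounts when pieces merge. Pieces intersect when they merge, so (2) and (9) show that $f(C)$ never exceeds the account of $C$.

There are fewer than $|T|$ merges altogether. Purchases in step 1 therefore contribute at most $32k|T|$ over all rounds.

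After step 1, each element is claimed by at most one piece of each rank. Step 2 therefore contributes at most $\ell\pi|Q|=\tilde O(N)$ per round.

There are $\tilde O(1)$ rounds, so the final sum of the accounts is some $\Phi=\tilde O(N)$. This bound does not involve the old guide. The hypotheses of Lemma 7 thus hold in every round, which proves the volume bound.

Leaves or merge nodes of a given rank have disjoint histories, so their labels have total cost at most $\Phi$. The same holds for the roots. The new guide has cost at most $(\ell+1)\Phi$. ∎

### 3.4 The new guide is complete

**Lemma 9.** If the old guide is complete, then w.h.p. so is the new one.

*Proof.* Fix a good terminal $p$. Put $f'(S)=f(S)+|S|$. For $p\in X\subseteq S_p$ and $q\in S_p$, define

$$\psi(X)=\min\{f'(Y):X\subseteq Y\subseteq S_p\},\qquad \psi(q\mid X)=\psi(X\cup\{q\})-\psi(X).$$

The function $\psi$ is nondecreasing. It is submodular, as one sees by taking the union and intersection of two minimizing sets. By (4),

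$$\psi(S_p)-\psi(X)\le2|S_p\setminus X|. \tag{10}$$

Consider a round with parameter $z$. Let $C$ be the piece owning $p$ at its start, and put $X=C\cap S_p$. Let $X'$ be the corresponding set at its end. Define the *cheap* elements by

$$I_z=\{q\in S_p:\psi(q\mid X)<8z\}.$$

*Every sampled cheap element belongs to $X'$.* Let $q\in Q\cap I_z$, and put $R=R(p)\supseteq S_p$. Let $Y$ attain $\psi(X\cup\{q\})$. Since $X\subseteq C^R\cap Y\subseteq S_p$,

$$f'(C^R\cup Y)-f'(C^R)\le f'(Y)-f'(C^R\cap Y)\le\psi(q\mid X)<\pi.$$

In the problem defining $W(C,R,q)$, the set $C^R\cup Y$ therefore has objective value below $f'(C^R)$. Every allowed set that omits $q$ has value at least $f'(C^R)$, by the definition of $C^R$. So $C$ has an offer of $q$, and the piece owning $p$ buys $q$ during the round.

*Few cheap elements become expensive.* Suppose $z\ge2$, and condition on the history before the round. List $I_z$ as $q_1,q_2,\dots$, and let

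$$X_i=X\cup\big(Q\cap\{q_1,\dots,q_{i-1}\}\big).$$

We have just shown that $X\cup(Q\cap I_z)\subseteq X'$. The event $q_i\in Q$ is independent of $X_i$, so

$$\mathbb E[\psi(X')-\psi(X)]\ge\frac1z\sum_i\mathbb E\,\psi(q_i\mid X_i).$$

If $q_i$ is not cheap in the next round, then $\psi(q_i\mid X_i)\ge\psi(q_i\mid X')\ge4z$. Hence

$$\mathbb E|I_z\setminus I_{z/2}|\le\tfrac14\,\mathbb E[\psi(X')-\psi(X)]. \tag{11}$$

*An epoch halves the expected number of missing elements.* Suppose $s$ elements of $S_p$ are missing from the piece at the start of an epoch. In its first round, every element of $S_p$ is cheap, since (10) bounds every marginal by $2k<8z_0$. In its last round $Q=V$, so every element of $I_1$ is bought.

An element still missing after the epoch must therefore lie in $I_z\setminus I_{z/2}$ for some $z\ge2$. By (10), $\psi$ increases by at most $2s$ during the epoch. Summing (11) shows that at most $s/2$ elements remain missing in expectation.

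After $\Theta(\log K)$ epochs, Markov's inequality and a union bound show that w.h.p. each good $p$ has all of $S_p$ in its final piece. ∎

*Proof of Proposition 6.* Starting from the guide for $\tau_0$, apply Lemmas 8 and 9 while halving $\tau$. At $\tau=1$, compute only the initial pieces. Now $f=D$, so the retained terminals are exactly the good ones, and $C_p=S_p$ for each of them. There are $\tilde O(1)$ stages, each of volume $\tilde O(N^2)$. ∎

## 4. Optimal partitions

We will raise a feasible vector until it nearly certifies an optimal partition. The next lemma attempts to raise all coordinates in a set $A$. It freezes the coordinates that lie in certain nearly tight sets and permits the others to rise.

**Lemma 10.** Let $D\ge0$ be intersecting submodular, let $\emptyset\ne A\subseteq V$, and let $\gamma>0$. Put $\sigma=\gamma/|A|$. W.h.p., with volume $\tilde O(n^2)$, we can find a family $\mathcal S$ of nonempty sets such that $A'=A\setminus\bigcup\mathcal S$ satisfies

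$$\sum_{S\in\mathcal S}D(S)\le\sigma|A\setminus A'| \tag{12}$$

and

$$D(S)\ge\sigma|S\cap A'|-\frac{\gamma|S|}{16n}\qquad\text{for all }S\neq\emptyset. \tag{13}$$

*Proof.* Start with $\mathcal S=\emptyset$ and $w=\sigma\mathbf 1_A$. Whenever we add a set to $\mathcal S$, we set $w$ to zero on it. We will add a set only if $D(S)\le w(S)$ at that moment. This ensures (12).

Let $J$ be the least positive integer with $2^J\ge16(J+1)n$, and put $\delta=\gamma/(16(J+1)n)$. For $j=0,\dots,J$ in turn, we establish

$$D(S)-w(S)+j\delta|S|\ge-\gamma2^{-j}\qquad\text{for all }S\ne\emptyset. \tag{14}$$

The case $j=0$ is immediate. The case $j=J$ implies (13), because $\gamma2^{-J}\le\delta$.

Suppose (14) holds for some $j<J$. Put

$$\theta=\gamma2^{-j-1},\qquad k=2\theta/\delta,\qquad\Delta(S)=D(S)-w(S)+(j+1)\delta|S|.$$

The minimality of $J$ gives $k\ge1$. The function $\Delta$ always refers to the current $w$, so it can only increase. Call $S$ *bad* if $\Delta(S)<-\theta$. We must eliminate all bad sets. Every bad set satisfies $w(S)>D(S)+\theta$.

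*The procedure.* Draw $t=\Theta(2^j\log K)$ independent uniform elements $p_1,\dots,p_t$ of $A$. By (14), the function $(\Delta+2\theta)/\delta$ is at least $|S|$ on every nonempty $S$. Apply Proposition 6 to this function, with threshold $k$ and these terminals.

Since $kt=\tilde O(n)$, this takes volume $\tilde O(n^2)$. For each terminal $p$ with $\min_{S\ni p}\Delta(S)\le0$, it returns the smallest minimizer $S_p$, which has size at most $k$. The other terminals can never lie in a bad set.

Now process $p_1,\dots,p_t$ in order. For each good $p_i$, find the smallest minimizer of the current $\Delta$ among sets containing $p_i$. If that set is bad, add it to $\mathcal S$.

Since $w$ only decreases, Lemma 4 places this minimizer inside $S_{p_i}$. These calls have total volume $O(t\min(k,n)^2)=\tilde O(n^2)$.

*No bad set remains.* Provided the preliminary computation succeeds, the procedure is identical to drawing the $p_i$ one at a time and minimizing the current $\Delta$ exactly. We analyse that process.

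Let $Y$ be the union of the currently bad sets. It only shrinks. The next sample lies in $Y$ with probability at least $w(Y)/\gamma$. When it does, the minimizer is a bad subset of $Y$, and $w(Y)$ drops by more than $\theta$.

Thus each sample multiplies the expectation of $w(Y)$ by at most $1-\theta/\gamma$. If $Y\ne\emptyset$, then $w(Y)>\theta$. After $t$ samples,

$$\Pr[Y\ne\emptyset]\le2^{j+1}\exp(-t2^{-j-1}).$$

So (14) holds for $j+1$ w.h.p. There are $J=\tilde O(1)$ steps. ∎

*Proof of Theorem 3(a).* We show that volume $\tilde O(n^2)$ suffices on $n$ elements.

Maintain a feasible vector $x$ and a bound $\Gamma\ge\hat F(V)-x(V)$. Initially take $x=-M\mathbf 1_V$ and $\Gamma=(n+1)M$. Write $D=F-x$, so that $D\ge0$.

A *phase* will produce a new feasible $x$ and a partition $\mathcal B$ of $V$ with

$$\sum_{B\in\mathcal B}D(B)\le\Gamma/2. \tag{15}$$

We can then halve $\Gamma$. Once the right side of (15) is below $1$, the partition has value less than $x(V)+1\le\hat F(V)+1$. It is then optimal by integrality. Thus $O(\log K)$ phases suffice.

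For one phase, put $\ell=\lfloor\log_2n\rfloor+1$ and $\gamma=\Gamma/(4\ell)$. Start with $A=V$ and $\mathcal B=\emptyset$. While $A\ne\emptyset$, do the following.

1. Apply Lemma 10 to $D$, $A$ and $\gamma$, obtaining $\mathcal S$ and $A'$.
2. Add the sets of $\mathcal S$ to $\mathcal B$. Merge intersecting members until all members are disjoint.
3. Replace $x$ by $x+\frac{\gamma}{|A|}\mathbf 1_{A'}-\frac{\gamma}{16n}\mathbf 1_V$, and then replace $A$ by $A'$.

By (13), $x$ stays feasible. After each iteration, $\mathcal B$ partitions $V\setminus A$.

*The number of iterations.* At most $\ell$ iterations have $|A'|\le|A|/2$. Each of these decreases $x(V)$ by at most $\gamma/16$. Every other iteration increases $x(V)$ by at least $7\gamma/16$. Feasibility bounds the net increase by $\Gamma=4\ell\gamma$, so there are at most $65\ell/7$ iterations of the second kind. The total is less than $11\ell$.

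*The slack.* By (2), merging does not increase $\sum_{B\in\mathcal B}D(B)$. The members of $\mathcal B$ avoid $A'$. By (12), one iteration therefore increases this sum by at most

$$\gamma\frac{|A|-|A'|}{|A|}+\frac\gamma{16}.$$

Over a phase, the fractions sum to at most $1+\frac12+\dots+\frac1n\le\ell$. The final slack is at most $\ell\gamma+11\ell\gamma/16<\Gamma/2$, proving (15).

There are $\tilde O(1)$ applications of Lemma 10 in total. Each adds $O(\log K)$ bits to the common denominator, as required by Section 2. ∎

## 5. Prefixes and nonempty minimizers

The next argument uses the familiar technique of bisecting a chain of partitions; compare [9, 15].

*Proof of Theorem 3(b).* Let $\mathcal P_i$ consist of the optimal partition of $[i]$ with the fewest blocks, together with the singletons outside $[i]$. By Lemma 5, $\mathcal P_i$ refines $\mathcal P_{i+1}$.

The partition $\mathcal P_0$ consists of singletons. Applying part (a) to $(n+1)F+1$ finds $\mathcal P_n$, since this perturbation breaks ties in favour of fewer blocks.

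Suppose $\mathcal P_a$ and $\mathcal P_d$ are known. If they are equal or $d=a+1$, nothing remains to be found between them. Otherwise let $c=\lfloor(a+d)/2\rfloor$.

Every block common to $\mathcal P_a$ and $\mathcal P_d$ belongs to $\mathcal P_c$. Treat each other block of $\mathcal P_a$ contained in $[c]$ as a single element. On unions of these blocks, $F$ is intersecting submodular. The remaining blocks of $\mathcal P_c$ inside $[c]$ form its unique optimal partition with the fewest blocks, since any competitor could be substituted into $\mathcal P_c$. Part (a), with the same perturbation, finds them. Now recurse on $[a,c]$ and $[c,d]$.

Merging $s\ge2$ blocks reduces the number of blocks by $s-1\ge s/2$. Hence the contracted instance has at most $2(|\mathcal P_a|-|\mathcal P_d|)$ elements. These sizes sum to at most $2n$ at each recursion depth. There are $\tilde O(1)$ depths, so the total volume is $\tilde O(n^2)$.

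Finally, $O(n^2)$ evaluations give all the values $\hat F([i])$. ∎

*Proof of Theorem 3(c).* By bisection, it suffices to find, for an integer $t$, a nonempty set with $F(S)<t$, or to determine that none exists.

Check the singletons first. If none works, define $F_t(S)=F(S)-t$ for $|S|\ge2$ and $F_t(S)=0$ on singletons. This only lowers the singleton values of $F-t$. In the submodular inequality for two intersecting, non-nested sets, a singleton can occur only as the intersection. So $F_t$ is intersecting submodular.

Now $\hat F_t(V)<0$ exactly when some set has $F(S)<t$. In that case, an optimal partition contains such a set as a block. Apply part (a). ∎

To minimize a submodular $F$ over nonempty *proper* subsets, fix $v\in V$. Apply part (c) to both $F(S)$ and $F(V\setminus S)$ on the ground set $V\setminus\{v\}$.

## 6. Proof of Theorem 1

We use the parametrization by sum-rate from [1]. Order the users so that $\alpha_1\le\dots\le\alpha_m$. For real $\lambda$, put

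$$F_\lambda(S)=H(S)-\lambda,\qquad d_i(\lambda)=\hat F_\lambda([i]).$$

Taking complements in (1) shows that a vector with $r(V)=H(V)-\lambda$ satisfies the constraints exactly when it is feasible for $F_\lambda$. By Lemma 5, such a vector exists exactly when $d_m(\lambda)=H(V)-\lambda$. Equivalently, $\lambda\le\kappa$, where

$$\kappa=\min_{|\mathcal P|\ge2}\frac{\sum_{B\in\mathcal P}H(B)-H(V)}{|\mathcal P|-1} \tag{16}$$

and $\mathcal P$ ranges over partitions of $V$. This is the known partition formula for the secret key capacity [18]. Subadditivity and monotonicity give $0\le\kappa\le M$.

Fix $\lambda\le\kappa$. Summation by parts gives

$$\sum_i\alpha_ir_i=\alpha_mr(V)-\sum_{i<m}(\alpha_{i+1}-\alpha_i)\,r([i]).$$

Every vector feasible for $F_\lambda$ has $r([i])\le d_i(\lambda)$. The greedy vector of Lemma 5 attains all these bounds. Thus an optimal vector with sum $H(V)-\lambda$ is

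$$r_i(\lambda)=d_i(\lambda)-d_{i-1}(\lambda),\qquad d_0=0, \tag{17}$$

and its cost is

$$h(\lambda)=\alpha_m(H(V)-\lambda)-\sum_{i<m}(\alpha_{i+1}-\alpha_i)\,d_i(\lambda).$$

Each $d_i$ is a minimum of affine functions with slopes in $\{-1,\dots,-i\}$. So $h$ is convex and piecewise linear. For $\lambda\le0$, subadditivity gives $d_i(\lambda)=H([i])-\lambda$, and $h$ has slope $-\alpha_1\le0$. It therefore suffices to minimize $h$ on $[0,\kappa]$.

**Part (a).** Let $\Lambda$ be the set of rationals in $[0,M]$ with denominator at most $m$. When $H$ is integer-valued, $\Lambda$ contains $\kappa$ and all breakpoints of the $d_i$ in $[0,M]$.

The set $\Lambda$ has $O(Mm^2)$ members. After sorting the $O(m^2)$ possible fractional parts, we can access its members by index.

For any $\lambda\in\Lambda$, clear the denominator and apply Theorem 3(b). This gives all $d_i(\lambda)$ with volume $\tilde O(m^2)$.

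One binary search finds $\kappa$, the largest $\lambda\in\Lambda$ with $d_m(\lambda)=H(V)-\lambda$. A second minimizes the convex function $h$ on $\Lambda\cap[0,\kappa]$ by comparing its values at consecutive points. Return (17) at the minimizer. Only $O(\log(mM))$ values of $\lambda$ are evaluated.

**Part (b).** If $r\in b^{-1}\mathbb Z^m$, then $\lambda=H(V)-r(V)$ belongs to $b^{-1}\mathbb Z$. Conversely, for such a $\lambda$, the vector (17) belongs to $b^{-1}\mathbb Z^m$. So run the second binary search on $b^{-1}\mathbb Z\cap[0,\kappa]$.

**Part (c).** Put $\eta=\varepsilon/(4m^2)$ and

$$H'(S)=\lfloor H(S)/\eta\rfloor+|S|(2m-|S|).$$

This function is integer-valued, nondecreasing and zero on the empty set. It is also submodular. For distinct $i,j\notin S$, the quadratic term contributes $2$ to

$$H'(S\cup\{i\})+H'(S\cup\{j\})-H'(S)-H'(S\cup\{i,j\}),$$

while rounding loses less than $2$.

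We have $|\eta H'(S)-H(S)|\le\eta m^2$. The right sides of (1) for $H$ and for $\eta H'$ thus differ by at most $\varepsilon/2$. Adding $\varepsilon/2$ to every coordinate turns a feasible vector of either program into a feasible vector of the other.

Solve the program for $H'$ by part (a), multiply the solution by $\eta$, and add $\varepsilon/2$ to every coordinate. The result is feasible for $H$ and costs at most $\varepsilon\sum_i\alpha_i$ more than the optimum. ∎

## 7. Proof of Theorem 2

Let $w_1,w_2$ be independent uniform packets over a finite field containing distinct elements $a_1,\dots,a_m$. Measure entropy in packets.

In the *base source*, user $i$ holds $w_1+a_iw_2$. Its entropy function is $H_0(S)=\min(|S|,2)$. A partition with $s$ blocks, of which $t$ are not singletons, has ratio $(s+t-2)/(s-1)$ in (16). This is at least $1$ when $t\ge1$. Hence

$$\kappa_0=\frac{m-2}{m-1}.$$

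For each pair $i<j$, form another source by replacing $a_j$ with $a_i$. Its entropy function differs from $H_0$ on exactly one set, namely $\{i,j\}$, where it equals $1$. The partition into this pair and singletons gives

$$\kappa_{ij}\le\frac{m-3}{m-2}<\kappa_0.$$

So the two sources have different minimum sum-rates.

Run the algorithm on both sources with the same random bits. The runs agree unless the run on the base source queries $\{i,j\}$. The answer $2-\kappa_0$ has probability at least $2/3$ on the base source and at most $1/3$ on the modified source. Thus the run on the base source queries $\{i,j\}$ with probability at least $1/3$. Summing over all pairs proves the theorem. ∎

Theorems 1 and 2 show that, for linear sources with polynomially many packets, the randomized entropy-query complexity of optimal data exchange is $m^2$ up to polylogarithmic factors. Whether a deterministic or strongly polynomial algorithm attains this bound is left open.
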